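# Framings up to diffeomorphism: a general formula and the classification for highly connected manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupers and Randal-Williams counted the framings of $W_{g,1}$ up to homotopy and diffeomorphism. We count them for every parallelisable $(n-1)$-connected $2n$-manifold with nonempty $(n-2)$-connected boundary, $n\ge3$, and every boundary condition. The main tool is a formula, valid for all framed manifolds of dimension at least four, for the change that a diffeomorphism makes to a framing on the top cell. We also give applications in odd dimensions and in dimension four.

## 1. Introduction

Manifolds are smooth, compact and oriented. Framings and diffeomorphisms respect orientations.

Let $M$ be connected of dimension $d\ge4$, and fix a framing of $TM|_{\partial M}$ that extends over $M$. Let $\mathrm{Fr}(M)$ be the set of its extensions up to homotopy rel boundary. Put
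$$\Gamma(M)=\pi_0\mathrm{Diff}_\partial(M),\qquad \nu(M)=|\mathrm{Fr}(M)/\Gamma(M)|.$$

### Previous results

Let $W_g=\#^g(S^n\times S^n)$, and let $W_{g,1}$ be $W_g$ minus an open disc. Kupers and Randal-Williams [KRW, Theorem A] proved, for $n\ge2$ and $g\ge1$, that $\nu(W_{g,1})=2$ if $n=3,7$ or $4\mid n$, and that $\nu(W_{g,1})=1$ otherwise.

For surfaces, the classification is due to Randal-Williams [RW] and Kawazumi [Ka]. For general parallelisable handlebodies, Kauffman and Krylov [KK] determined the mapping classes with trivial variation operator. I know of no earlier classification of framings for these manifolds.

### The classification

A *handlebody* will mean $D^{2n}$ with $n$-handles attached, where $n\ge3$. By Smale's theorem these are the $(n-1)$-connected $2n$-manifolds with nonempty $(n-2)$-connected boundary. They include all Milnor fibres of isolated hypersurface singularities in these dimensions. Write $H=H_n(M;\mathbb Z)$, with intersection form $\lambda$. The form may be degenerate, definite or non-unimodular.

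For an isometry $A$ of a nondegenerate real symmetric form, let $\mathrm{or}_+(A),\mathrm{or}_-(A)\in\{\pm1\}$ record its effect on the orientations of maximal positive and maximal negative subspaces. Put $\mathrm{or}=(\mathrm{or}_+,\mathrm{or}_-)$. For $n$ even, let $\bar H=H/\mathrm{rad}\,\lambda$, and let $\widetilde O(\bar H)$ be the group of isometries of $\bar H$ acting trivially on $\bar H^*/\bar H$.

For $n$ odd, a framing gives a quadratic refinement $q\colon H\to\mathbb Z/2$ of $\lambda$. It is independent of the framing if $n\neq3,7$. In all cases, whether $q$ is identically zero depends only on the boundary condition (§6.1).

**Theorem A.** *Let $M$ be a parallelisable handlebody of dimension $2n\ge6$, with any boundary framing that extends over $M$.*

*(i) If $n$ is even, then*
$$\nu(M)=\frac{4\varepsilon_n}{|\mathrm{or}(\widetilde O(\bar H))|},\qquad \varepsilon_n=\begin{cases}2&n\equiv0 \pmod 4,\\1&n\equiv2\pmod 4.\end{cases}$$

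*(ii) If $n$ is odd, then $\nu(M)$ is given by the following table.*

| | $q\ne0$ | $q=0$, $\lambda\not\equiv0 \bmod 4$ | $q=0$, $\lambda\equiv0\bmod 4$ |
|---|---|---|---|
| $n=3$ | 2 | 1 | 1 |
| $n=7$ | 2 | 2 | 4 |
| $n\ne3,7$ | 1 | 2 | 4 |

For $n\ge3$, the theorem of [KRW] is the hyperbolic case. Its case $n=2$ is contained in Corollary 7.2.

### The general formula

The group $P_d=\pi_dSO(d)$ acts on $\mathrm{Fr}(M)$ by changing a framing on a disc, written $\ell\mapsto\ell+x$. This action commutes with that of $\Gamma(M)$. Put
$$I(M,\ell)=\{x\in P_d: f^*\ell=\ell+x\text{ for some }f\in\Gamma(M)\}.$$
Then
$$\nu(M)=\sum_\ell\,[P_d:I(M,\ell)],\tag{1}$$
where $\ell$ runs over representatives of the $\Gamma(M)$-orbits on $\mathrm{Fr}(M)/P_d$. This decomposition of the problem follows [KRW]. Our second theorem computes $x$ from $f$ for every $M$.

Choose a closed connected $d$-manifold $X\supset M$ with a stable framing extending $\ell$. One can take $M$ itself if it is closed, and the double $\partial(M\times I)$ otherwise. Extend $f$ to $X$ by the identity, and let $T_f$ be the mapping torus of the extension. Put
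$$\delta(f)=\prod_{p<d/2}\det\big(f_*\mid H_p(X;\mathbb R)\big)\in\{\pm1\}.$$
If $d=2n$, let $A$ be the action of $f$ on $H_n(X;\mathbb R)$. For $n$ odd we need two more invariants.

* Let $\omega$ be the intersection form, with the universal sign convention fixed in §5.1. The bilinear form $b_A(u,v)=\omega(u,Av-v)$ is nondegenerate on $H_n(X;\mathbb R)/\ker(A-1)$. Following Turaev [Tu], put
$$\phi(A)=i^{\operatorname{rank}(A-1)}\operatorname{sgn}\det b_A\in\mu_4=\{\pm1,\pm i\}.$$
* For a closed stably framed $(2n+1)$-manifold $T$, let $\rho(T)\in\mathbb Z/8$ be the signature of a stably framed manifold bounded by $T$ together with some homotopy spheres. If $f$ preserves the stable framing of $X$ up to homotopy, we stably frame $T_f$ using any such homotopy and the bounding framing of the circle.

Define
$$\psi(f)=\begin{cases}
\big(\delta(f)\,\mathrm{or}_+(A),\ \delta(f)\,\mathrm{or}_-(A)\big)\in\{\pm1\}^2& d\equiv0\pmod4,\\
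\delta(f)\in\{\pm1\}&d\equiv1\pmod4,\\
\delta(f)\,i^{\rho(T_f)}\phi(A)^{-1}\in\mu_4&d\equiv2\pmod 4,\ d\ne6,\\
1\in\{1\}&\text{otherwise.}
\end{cases}$$
Let $K_d=\ker(P_d\to\pi_dSO)$.

**Theorem B.** *For each $d\ge4$ there is an isomorphism $\chi_d$ from $K_d$ to the group displayed above with the following property. For every connected framed $d$-manifold $(M,\ell)$ and every $f\in\Gamma(M)$,*
$$f^*\ell=\ell+x\quad\Longrightarrow\quad x\in K_d\ \text{ and }\ \chi_d(x)=\psi(f).$$

There is no assumption on the fundamental group, homology or boundary of $M$. For $M=W_{g,1}$, the element $x$ was described in [KRW, Proposition 5.1]. We use that result as an input when $d\equiv2\pmod4$. The other cases are independent of it.

## 2. The obstruction class

**Lemma 2.1.** *If $f^*\ell=\ell+x$, then $x\in K_d$.*

*Proof.* Let $\bar x$ be the image of $x$ in $\pi_dSO$. Changing the stable framing of $X$ by $\bar x$ gives a diffeomorphic stably framed manifold, with the same bordism class. Hence $J(\bar x)=0$. For $d\equiv0,1\pmod8$, the $J$-homomorphism is injective [Ad].

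For $d=4k-1$, the manifold $T_f$ is stably parallelisable off a ball, with obstruction $\pm\bar x\in\mathbb Z$. By the signature theorem, its signature is a nonzero constant times $\bar x$. A mapping torus has signature zero, so $\bar x=0$.

In the remaining dimensions $\pi_dSO=0$. ∎

Let $Q=Q_d=SO/SO(d)$. This space classifies oriented $d$-plane bundles with a stable trivialisation. It is $(d-1)$-connected, so $\pi_{d+1}Q=\pi^s_{d+1}Q$. By the tables of Paechter [Pa] and Kervaire [Ke],
$$\pi_{d+1}Q\cong(\mathbb Z/2)^2,\ \ \mathbb Z/2,\ \ \mathbb Z/4,\ \ 0\qquad\text{for }d\equiv0,1,2,3\pmod4,$$
and the boundary map $\partial\colon\pi_{d+1}Q\to K_d$ is an isomorphism for $d\ne6$. Moreover $P_6=0$, and $|P_{2n}|=4\varepsilon_n$ for $n$ even. In particular, Lemma 2.1 proves Theorem B when $d=6$ or $d\equiv3\pmod4$.

A *framed automorphism* $(X,f,s)$ consists of a closed $d$-manifold $X$, possibly disconnected, a diffeomorphism $f$ of $X$, and a stable trivialisation $s$ of the vertical tangent bundle of $T_f\to S^1$. Equivalently, $s$ is a stable framing $s_0$ of $X$ together with a homotopy $f^*s_0\simeq s_0$. Framed automorphisms of the same $(X,s_0)$ can be composed. The formula for $\psi$ makes sense for every framed automorphism.

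Together with the bounding framing of $S^1$, the trivialisation $s$ stably frames $T_f$. It also gives a classifying map $c\colon T_f\to Q$. Define
$$o(X,f,s)\in\pi_{d+1}Q$$
to be the reduced component of $[T_f,c]\in\Omega^{\rm fr}_{d+1}(Q)=\pi^s_{d+1}\oplus\pi^s_{d+1}Q$.

The class $o$ is additive under disjoint union. It is also additive under composition, as the $X$-bundle over a planar pair of pants shows. It vanishes on the product $X\times S^1$, whose structure extends over $X\times D^2$.

Now suppose that $f^*\ell=\ell+x$ on $M\subset X$, with $x=\partial y$. A homotopy of framings off a disc trivialises the vertical tangent bundle of the mapping torus of $M$ off a $(d+1)$-ball. Extend this trivialisation stably over the ball using $y$, and as a product over $(X\setminus M)\times S^1$. We call the resulting $s$ *adapted*.

**Lemma 2.2.** *For an adapted $s$, we have $\partial o(X,f,s)=x$, up to a universal sign which we absorb into $\partial$.*

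*Proof.* The map $c$ is constant outside two disjoint pieces, so its reduced class is the sum of their contributions. The ball contributes $y$.

Let $c_0\colon X\to Q$ classify the stable framing, chosen constant on $M$. The piece $(X\setminus M)\times S^1$ contributes the reduced class of $c_0\circ\mathrm{pr}\colon X\times S^1\to Q$. This is zero. ∎

It remains to identify $o$ with $\psi$ for all framed automorphisms.

## 3. Dimensions $4k$ and $4k+1$

The use of real elliptic operators to detect classes in Stiefel manifolds goes back to Atiyah and Dupont [AD].

**Proposition 3.1.** *Let $d=4k+j$, with $k\ge1$ and $j\in\{0,1\}$. There is an isomorphism $\chi$ from $\pi_{d+1}Q$ to the target of $\psi$ such that $\chi(o)=\psi$ for all framed automorphisms.*

*Proof.* Choose a fibrewise metric on $T_f\to S^1$.

For $j=0$, the signature involution splits the real differential forms into eigenspaces $\Omega_\pm$. Consider the two families of real elliptic operators
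$$\mathrm d+\mathrm d^*\colon\Omega^{\rm ev}_\pm\longrightarrow\Omega^{\rm odd}_\mp .$$
By Hodge theory their indices are
$$[\mathcal H^{2k}_\pm]+\sum_{p<2k}(-1)^p[\mathcal H^p]\in KO^0(S^1),$$
where $\mathcal H^p$ is the bundle of harmonic $p$-forms. The orientation characters of these two virtual bundles are the components of $\psi(f)$.

For $j=1$, consider the real skew-adjoint operator on even forms obtained by composing $\mathrm d+\mathrm d^*$ with Clifford multiplication by the volume element. This is the operator used for the Kervaire semicharacteristic in [AS, V]. Its kernels form the bundle $\mathcal H^{\rm ev}$, so its family index is $\eta[\mathcal H^{\rm ev}]\in KO^{-1}(S^1)$. By Poincaré duality, the orientation character of $\mathcal H^{\rm ev}$ is $\delta(f)$.

In either case, integrate the index over the circle with its bounding framing. The result is an element
$$a\in KO_{j+1}(\mathrm{pt})=\mathbb Z/2,$$
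which is nonzero exactly when the relevant component of $\psi(f)$ is $-1$.

We compute $a$ by the index theorem for real families [AS]. For $j=1$, the theorem is applied to the usual suspension of a skew-adjoint family.

The symbols are functorially associated with the oriented Euclidean vertical bundle. A stable trivialisation of a $d$-plane bundle $\xi\to B$ gives a natural Thom isomorphism $KR^{-j}(\xi)\cong KO^{d-j}(B)$, where $\xi$ carries the involution $-1$. Under this isomorphism the topological index is the Pontryagin–Thom pushforward. Hence there is a universal class $u\in KO^{4k}(Q)$ with
$$a=\langle c^*u,[T_f]\rangle.$$
Here $Q$ may be replaced by a large finite skeleton.

Write $u=u_0+\tilde u$, with $u_0\in KO^{4k}(\mathrm{pt})$ and $\tilde u$ reduced. Then
$$a=u_0\,\alpha(T_f)+\langle\tilde u,o\rangle,$$
where $\alpha(T_f)\in KO_{d+1}(\mathrm{pt})$ is the image of the framed bordism class.

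We claim that the first term vanishes. If $k$ is odd, then $KO_{d+1}(\mathrm{pt})=0$. If $k$ is even, this group has order two, and complexification identifies $KO^{4k}(\mathrm{pt})$ with $K^{4k}(\mathrm{pt})=\mathbb Z$. The complexified symbol at a point is Clifford multiplication on a sum of $2^{2k-1+j}$ irreducible modules, graded when $j=0$. Each represents the Bott generator up to sign. Thus $u_0$ is even, which proves the claim.

Consequently $\psi=\chi(o)$ for a homomorphism $\chi$.

To see that $\chi$ is onto, take $X=S^{2k}\times S^{2k+j}\subset\mathbb R^{d+2}$. Consider the product of a reflection in each factor and, for $j=0$, the interchange of the factors. Each of these maps acts on $\mathbb R^{d+2}$ and on the framed normal bundle by constant matrices of equal determinant. So each preserves the standard stable framing up to homotopy. The values of $\psi$ are $(-1,-1)$ and $(1,-1)$ for $j=0$, and $-1$ for $j=1$.

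Hence $\chi$ is a surjection between groups of the same order. ∎

## 4. Automorphisms that bound

Let $N$ be a $(d+1)$-manifold and $F$ a diffeomorphism of $N$, not required to fix the boundary. Suppose that the vertical tangent bundle of $T_F$ is stably trivialised. Restriction to $X=\partial N$ gives a framed automorphism $(X,f,s)$, which we call a *boundary*. This defines bordism of framed automorphisms. Write $\det F_*$ for the determinant of $F$ on $H_*(N;\mathbb R)$.

Let $d=2n$ and $L=\ker(H_n(X;\mathbb R)\to H_n(N;\mathbb R))$. This is an invariant Lagrangian, and
$$\det F_*=\delta(f)\det(A|_L).\tag{2}$$
To see this, multiply the determinants, all of which are $\pm1$, along the exact sequence
$$0\to H^0(N,X)\to H^0(N)\to H^0(X)\to\cdots\to H^n(N,X)\to H^n(N)\to L\to0,$$
and use $H^p(N,X)\cong H_{2n+1-p}(N)$.

We also need a fact about real symmetric forms. If an isometry $A$ preserves an isotropic subspace $R$, then
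$$\mathrm{or}_\pm(A)=\operatorname{sgn}\det(A|_R)\cdot\mathrm{or}_\pm(A|_{R^\perp/R}).\tag{3}$$
This follows by deforming the stabiliser of $R$ onto its subgroup $GL(R)\times O(R^\perp/R)$.

Let $\iota\colon S^d=SO(d+1)/SO(d)\to Q_d$ be the inclusion. For $d$ even, $\iota\eta\in\pi_{d+1}Q_d$ is nonzero. Indeed, in the exact sequence
$$\pi_{d+1}S^d\to\pi_{d+1}Q_d\to\pi_{d+1}Q_{d+1}=\mathbb Z/2$$
the middle group has order four.

**Proposition 4.1.** *Let $d\ge4$ be even. For a boundary, $o=0$ if $\det F_*=1$, and $o=\iota\eta$ if $\det F_*=-1$.*

*Proof.* Choose a generic section $v$ of the vertical tangent bundle $\xi$ of $T_F$ that points outwards along the boundary. Its zero set $S$ is a closed $1$-manifold with normal bundle $\xi|_S$. Trivialise $\xi|_S$ compatibly with its stable trivialisation. Then $S$ inherits a stable framing, and so defines $e\in\pi_1^s=\mathbb Z/2$.

Remove a tubular neighbourhood of $S$. The bundle $v^\perp$ makes the remainder a framed bordism over $Q_d$ from $(T_f,c)$ to $(S\times S^d,\iota\circ\mathrm{pr})$. Hence $o=\iota\circ e$.

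It remains to show that $e=0$ exactly when $\det F_*=1$. Replace $(N,F)$ by $(N\times D^2,F\times\mathrm{id})$ and add the radial field to $v$. This changes neither $e$ nor $\det F_*$, so we may assume that $4\mid d$. Then (2) and (3) give $\psi=(\det F_*,\det F_*)$. The claim follows from Proposition 3.1 and $\iota\eta\ne0$. ∎

The identification of $e$ is also a special case of the index theorem of Dwyer, Weiss and Williams [DWW].

## 5. Dimensions $4k+2$

In this section $d=2n$, with $n\ge5$ odd.

### 5.1 Properties of $\psi$

Suppose that $Z^{2n+2}$ is stably parallelisable and $H_n(\partial Z;\mathbb Z)$ is torsion-free. Then the intersection form of $Z$ modulo its radical is even and unimodular, so $8\mid\sigma(Z)$.

Every closed stably framed $(2n+1)$-manifold is framed bordant to a homotopy sphere [KM]. By Novikov additivity and the preceding remark, $\rho$ is therefore well defined. Moreover,
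$$\rho(T)=0\quad\text{if }H_n(T;\mathbb Z)\text{ is torsion-free}.\tag{4}$$

For oriented Lagrangians $L_0,L_1$ in a real symplectic space, put $m(L_0,L_1)=\pm i^r$, where $r=\dim L_0/(L_0\cap L_1)$. The sign is that of the determinant of the pairing between $L_0/(L_0\cap L_1)$ and $L_1/(L_0\cap L_1)$. Both quotients are oriented using one orientation of $L_0\cap L_1$. When $r=0$, the sign compares the two orientations.

The function $m$ is invariant under symplectic maps and changes sign when either orientation is reversed. It satisfies $m(L_1,L_0)=m(L_0,L_1)^{-1}$. By Lion and Vergne [LV, §1.7], the Maslov triple index $\tau$ satisfies
$$i^{\tau(L_0,L_1,L_2)}=m(L_0,L_1)\,m(L_1,L_2)\,m(L_2,L_0).\tag{5}$$

We apply this to $H_n(X;\mathbb R)^2$ with the form $(-\omega)\oplus\omega$. Let $\mathrm{gr}A$ be the graph of $A$, oriented by the first projection, and let $\Delta=\mathrm{gr}\,1$. The definitions give
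$$m(\Delta,\mathrm{gr}A)=\phi(A).$$

Let $N_0,N_1,N_2$ be null-bordisms of $\bar X\sqcup X$, where the bar reverses orientation, and let $L_0,L_1,L_2$ be their Lagrangians. Form $Y$ by attaching the three manifolds $N_k\times I$ to $(\bar X\sqcup X)\times D^2$ over three disjoint boundary arcs. Wall's non-additivity theorem [W2] states that
$$\sigma(Y)=\tau(L_0,L_1,L_2),\tag{6}$$
up to a universal sign. We orient $Y$ so that, when $N_0,N_1$ are the mapping cylinders of $\mathrm{id}$ and $f$, their union is the oriented boundary component $T_f$. We fix the sign of $\omega$ so that (6) holds as written.

**Lemma 5.1.**

*(a) $\psi$ is multiplicative under disjoint union and composition.*

*(b) On a boundary, $\psi=\det F_*$.*

*(c) $\psi(X,\mathrm{id},s)=1$ for every $s$. Hence $\psi(X,f,s)$ depends only on $f$ and the stable framing of $X$.*

*Proof.* (a) The statement about disjoint unions is clear. For composition, let $N_0,N_1,N_2$ be the mapping cylinders of $\mathrm{id}$, $f$ and $f'f$. Then $Y$ is the bundle over a pair of pants. It is stably framed, with boundary $T_f\sqcup T_{f'}\sqcup\bar T_{f'f}$. By (5) and (6),
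$$i^{\rho(T_f)+\rho(T_{f'})-\rho(T_{f'f})}=\phi(A)\,\phi(A')\,\phi(A'A)^{-1}.$$
Since $\delta$ is multiplicative, so is $\psi$.

(b) Keep $N_0,N_1$ and take $N_2=\bar N\sqcup N$, whose Lagrangian is $\Lambda=L\oplus L$. The boundary of $Y$ consists of $T_f$ and two doubles of $N$. Filling each double with $N\times I$ gives $T_F$ and does not change the signature. Therefore
$$i^{\rho(T_f)}=\phi(A)\,m(\mathrm{gr}A,\Lambda)\,m(\Lambda,\Delta).$$
Applying $1\oplus A^{-1}$ shows that $m(\mathrm{gr}A,\Lambda)=\det(A|_L)\,m(\Delta,\Lambda)$. So $\psi=\delta(f)\det(A|_L)$, and (2) applies.

(c) Take a stably framed manifold computing $\rho(X\times S^1,s)$. Attach $X\times D^2$ and cones on the homotopy spheres. This gives a closed topological manifold $Z$ with the same signature.

The middle Wu class $v$ of $Z$ vanishes outside $X\times D^2$. It is therefore pulled back from the double suspension $\Sigma^2X_+$. Pontryagin squares vanish on double suspensions, so $\mathcal P(v)=0$. Morita's congruence $\sigma(Z)\equiv\langle\mathcal P(v),[Z]\rangle\pmod4$ [Mo] gives $i^\rho=1$.

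The last assertion of (c) now follows from (a). ∎

### 5.2 Reduction to $W_g$

The next lemma is in the spirit of Kreck's work on bordism of diffeomorphisms [Kr]. We give a direct proof.

**Lemma 5.2.** *If the stably framed manifold $X$ is nonempty and null-bordant, then $(X,f,s)$ is bordant to a framed automorphism of $W_g$, with $g$ arbitrarily large.*

*Proof.* All cobordisms in this proof are stably framed. Isomorphisms include a homotopy of stable framings. Call a cobordism *good* if it is built from handles of indices $1,\dots,n$ and its outgoing boundary is $(n-1)$-connected.

Framed surgery below the middle dimension gives a good cobordism $C$ from $X$ to some $Y$. Since $Y$ is null-bordant, its Kervaire invariant vanishes. Thus $Y\cong W_g\#\Sigma$ with $\Sigma\in bP_{2n+1}=0$ [KM].

Let $C'$ be $C$ with its incoming boundary reparametrised by the given framed automorphism.

*Step 1. There are good cobordisms $E,E'$ out of $Y$ with $C\cup E\cong C'\cup E'$ rel $X$.*

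Consider two handles of index at most $n$ attached to the same $2n$-manifold. Their attaching spheres have dimension at most $n-1$, so the attaching regions can be made disjoint. The handles can then be attached in either order, which gives a commuting square of elementary cobordisms.

Write $C$ and $C'$ as composites of elementary cobordisms along two sides of a rectangle, and fill the rectangle with such squares. Finally, attach further handles of index at most $n$ to make the common outgoing boundary $(n-1)$-connected.

*Step 2. Every good cobordism $E$ out of $Y$ is isomorphic rel $Y$ to $E_k=(Y\times I)\,\natural\,k(S^n\times D^{n+1})$, with standard framings on the summands, for some $k$.*

The cobordism $E$ is built from its outgoing boundary by handles of index at least $n+1$, so it is $(n-1)$-connected. Hence $H_*(E,Y)$ is free and concentrated in degree $n$. By Smale's theorem on minimal handle decompositions, $E$ can be built from $n$-handles alone.

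Their attaching spheres are null-homotopic. By general position they form a trivial link in a disc. Their normal framings lie in $\pi_{n-1}SO(n+1)\cong\pi_{n-1}SO$, and are trivial because $E$ is stably parallelisable. So $E$ is diffeomorphic to $E_k$ rel $Y$.

On each summand, the stable framing differs from the standard one by an element of $\pi_nSO$. Since $\pi_nSO(n+1)\to\pi_nSO$ is onto, a diffeomorphism $(u,w)\mapsto(u,\gamma(u)w)$ removes this difference. We choose $\gamma$ constant near the boundary-sum disc.

*Conclusion.* The cobordisms $E$ and $E'$ have the same Euler characteristic, and hence the same $k$. We can make $k$ arbitrarily large by attaching more trivial handles. Thus $C\cup E_k\cong C'\cup E_k$ rel $X$. This isomorphism is a framed automorphism of $C\cup E_k$ extending the given one. ∎

### 5.3 Completion of the proof of Theorem B

We use the following result of Kupers and Randal-Williams [KRW, Propositions 3.5 and 5.1, and §4.1].

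> Let $n\ge5$ be odd and $g$ large. Let $\ell$ be a framing of $W_{g,1}$, with quadratic refinement $q$. The group of mapping classes $f$ with $f^*\ell\in\ell+P_{2n}$ surjects onto $G=\mathrm{Aut}(H_n(W_{g,1}),\lambda,q)$. The equation $f^*\ell=\ell+x$ defines a homomorphism $f\mapsto x$, which factors through an isomorphism $G^{\rm ab}\cong P_{2n}=K_{2n}\cong\mathbb Z/4$.

**Proposition 5.3.** *There is an isomorphism $\chi\colon\pi_{d+1}Q\to\mu_4$ such that $\chi(o)=\psi$ for all framed automorphisms.*

*Proof.* First consider the mapping classes in the quoted result, with $X=W_g$. By Lemma 5.1, $\psi$ is a homomorphism on their group.

Suppose that $A=1$, or that $A$ is a transvection
$$t_v(y)=y+\lambda(v,y)v$$
with $v$ primitive. Then $H_n(T_f)=\operatorname{coker}(A-1)$ is torsion-free. By (4), $\psi=\phi(A)^{-1}$. This equals $1$ in the first case and $\pm i$ in the second. The group $G$ contains $t_v$ whenever $q(v)=1$. So $\psi$ also induces an isomorphism $G^{\rm ab}\cong\mu_4$.

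By Lemma 2.2, there is therefore an isomorphism $\chi$ with $\psi=\chi(o)$ for these mapping classes and all adapted $s$.

This $\chi$ is independent of $g$ and $\ell$. Indeed, it is determined by one mapping class acting as such a transvection. Any two of the framed manifolds in question embed in their boundary connected sum, and extension by the identity changes neither $x$ nor $\phi(A)$.

Now consider $\Psi=\chi(o)\psi^{-1}$ on all framed automorphisms. It is multiplicative under disjoint union and composition. Since $\chi(\iota\eta)=-1$, Proposition 4.1 and Lemma 5.1(b) show that $\Psi=1$ on boundaries. So $\Psi$ is a bordism invariant.

It is also trivial on the product automorphism $(\bar X,\mathrm{id})$. After adding this automorphism and applying Lemma 5.2, we may assume that $X=W_g$, with $g$ large and a null-bordant stable framing.

Isotope $f$ to fix a disc $D$. Over $D\times S^1$, the trivialisation $s$ differs from the product one by an element of $\pi_1SO$. We can remove this difference by composing with the identity of $X$, framed using a loop in $SO$. That framed automorphism extends over a null-bordism of $X$, so the composition does not change $\Psi$.

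Choose a framing $\ell$ of $W_{g,1}=X\setminus\mathring D$ inducing its stable framing. On the mapping torus of $W_{g,1}$, the map $c$ is now constant on the boundary and on one fibre. The quotient by these subspaces is $\Sigma W_g$, which has cells in dimensions $n+1$ and $2n+1$ besides the base point. Since $Q$ is $(2n-1)$-connected, we can make $c$ constant on this mapping torus outside a ball.

Thus $f^*\ell\in\ell+P_{2n}$ and $s$ is adapted. By the first part of the proof, $\Psi=1$. ∎

Theorem B follows from Lemmas 2.1, 2.2 and 5.1(c) and Propositions 3.1 and 5.3, with $\chi_d=\chi\circ\partial^{-1}$. ∎

## 6. Proof of Theorem A

### 6.1 The double

Let $M$ be a parallelisable handlebody with $g$ handles, and let $W=M\cup M'=\partial(M\times I)$ be its double. As in Step 2 of Lemma 5.2, $M\times I\cong\natural^g(S^n\times D^{n+1})$. Hence $W\cong W_g$.

Put $\hat H=H_n(W)$ and $H'=H_n(M')$. The subgroups $H$ and $H'$ are direct summands of $\hat H$, and each is the orthogonal complement of the other. Let $U$ be the group of isometries of $\hat H$ that fix $H'$ pointwise. Every $f\in\Gamma(M)$ acts on $\hat H$ by an element of $U$. Every $A\in U$ satisfies $(A-1)\hat H\subset H$.

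Let $h_k\colon D^n\times D^n\to M$ be the handles, parametrised so that $h_k(D^n\times0)$ is the cocore. Their doubles are embeddings $\hat h_k\colon S^n\times D^n\to W$. The classes $b_k$ of these spheres span a Lagrangian, which is a complement to both $H$ and $H'$ and is dual to $H$.

Fix $\ell_0\in\mathrm{Fr}(M)$. It induces a stable framing of $W=\partial(M\times I)$. For $\ell\in\mathrm{Fr}(M)$, let $\hat\ell$ be the stable framing obtained by replacing $\ell_0$ by $\ell$ over $M$.

Two framings have a difference class
$$\ell'-\ell\in H^n(M,\partial M;\pi_nSO)\cong H\otimes\pi_nSO,$$
which vanishes exactly when $\ell'\in\ell+P_{2n}$. Every difference class occurs. Indeed, the degree-one map $W_g\to M/\partial M$ shows that the top cell of $M/\partial M$ is attached by a sum of Whitehead products, and these vanish in $SO(2n)$.

Suppose that $n$ is odd. For an immersion $h\colon S^n\times D^n\to W$, let $\mu(h)\in\mathbb Z/2$ count the double points of its core. Let $a(h,\ell)\in\pi_nSO$ be the difference between $h^*\hat\ell$ and the standard stable framing. By [KRW, §2.5] there is a homomorphism $\epsilon\colon\pi_nSO\to\mathbb Z/2$, nonzero exactly when $n=3,7$, such that
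$$q_\ell([h])=\mu(h)+\epsilon(a(h,\ell))\tag{7}$$
defines a quadratic refinement on $\hat H$. The form $q$ of Theorem A is $q_\ell|_H$.

It follows from (7) that
$$q_{\ell'}=q_\ell+\lambda(v,-),\qquad v=(1\otimes\epsilon)(\ell'-\ell)\in H/2H.\tag{8}$$
If $q_\ell|_H=0$, then $\lambda|_H$ takes even values, so $q_{\ell'}|_H=0$ for every $\ell'$. This justifies the assertion made before Theorem A.

### 6.2 Realising isometries

The last step of the next proof, which uses the inertia group of the double, follows [KK].

**Lemma 6.1.** *Let $\ell,\ell'\in\mathrm{Fr}(M)$ and $A\in U$. If $n$ is odd, assume that $q_\ell\circ A=q_{\ell'}$. Then some $f\in\Gamma(M)$ induces $A$ and satisfies $f^*\ell\in\ell'+P_{2n}$. For $n$ odd, the assumption is also necessary.*

*Proof.* Necessity follows from (7).

For sufficiency, recall that $Ab_k-b_k\in H=\pi_nM$. By the relative Smale–Hirsch theorem, there are immersions $h_k'\colon D^n\times D^n\to M$ such that:

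* $h'_k=h_k$ near $\partial D^n\times D^n$, and $h'_k$ otherwise maps into the interior of $M$;
* the immersion $\hat h'_k$, formed from $h'_k$ and the mirror image of $h_k$, represents $Ab_k$;
* $(h_k')^*\ell\simeq h_k^*\ell'$ rel $\partial D^n\times D^n$.

The mutual intersection numbers of the discs $h'_k(D^n\times0)$ are $\lambda(Ab_k,Ab_l)=0$.

Their self-intersection numbers also vanish. For $n$ even, the self-intersection number is $\frac12\lambda(Ab_k,Ab_k)=0$, because the core of $\hat h'_k$ has trivial normal bundle. For $n$ odd, (7) gives
$$\mu(\hat h'_k)=q_\ell(Ab_k)+\epsilon(a(\hat h_k',\ell))=q_{\ell'}(b_k)+\epsilon(a(\hat h_k,\ell'))=\mu(\hat h_k)=0.$$

Since $M$ is simply connected and $n\ge3$, the Whitney trick gives a regular homotopy, rel boundary, to disjoint embedded discs. After shrinking the second factor of all the $h_k$ and $h'_k$, we may assume that the $h'_k$ are disjoint embeddings.

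Their complement $B$ is simply connected by general position. The group $H_*(M,B)$ is $\mathbb Z^g$, concentrated in degree $n$. The map $H\to H_n(M,B)$ is given by intersection with the classes $Ab_k$, so it is an isomorphism. Thus $B$ is contractible.

The identity of $\partial M$ and the maps $h'_kh_k^{-1}$ identify the boundary of the original $0$-handle with $\partial B$. By the $h$-cobordism theorem, $B$ is a disc. The obstruction to extending this identification over the $0$-handle is a homotopy sphere $\Sigma\in\Theta_{2n}$, and the construction gives $M\#\Sigma\cong M$ rel boundary.

It follows that $W_g\#\Sigma\cong W_g$. The inertia group of $W_g$ is trivial [W1, Ko], so the obstruction vanishes and we obtain a diffeomorphism $f$.

This $f$ fixes $H'$ and sends $b_k$ to $Ab_k$, so it induces $A$. The framings $f^*\ell$ and $\ell'$ are homotopic rel boundary over the handles. They therefore differ by an element of $P_{2n}$. ∎

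**Lemma 6.2.** *The action of $\Gamma(M)$ on $\mathrm{Fr}(M)/P_{2n}$ is transitive, unless $n\in\{3,7\}$ and $q\neq0$. In that case it has two orbits, distinguished by $\mathrm{Arf}(q_\ell)$.*

*Proof.* For $n\ne3,7$, apply Lemma 6.1 with $A=1$.

Let $n=3,7$. The Arf invariant is constant on orbits. Every $v\in H/2H$ occurs in (8), and
$$\mathrm{Arf}(q_{\ell'})=\mathrm{Arf}(q_\ell)+q_\ell(v).$$
So both Arf invariants occur exactly when $q\ne0$.

If the two Arf invariants agree, then $q_\ell(v)=0$. Lift $v$ to $H$. The transvection $t_v$ lies in $U$ and satisfies $q_\ell\circ t_v=q_\ell+\lambda(v,-)=q_{\ell'}$. Now apply Lemma 6.1. ∎

Since $P_6=0$, this proves Theorem A for $n=3$. By (1), it remains to compute $I(M,\ell)$ for the other values of $n$.

### 6.3 Even $n$

By Theorem B and Lemma 6.1, $I(M,\ell)\cong\mathrm{or}(U)$.

Let $A\in U$ induce $\bar A$ on $\bar H$. Apply (3) to the real span of $R=H\cap H'=\mathrm{rad}(\lambda|_H)$. Over $\mathbb R$ we have $R^\perp/R=\bar H\oplus H'/R$, and $A$ fixes $H'$. Hence $\mathrm{or}(A)=\mathrm{or}(\bar A)$.

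We claim that the image of $U$ in $O(\bar H)$ is $\widetilde O(\bar H)$.

Every element of $\bar H^*$ is given by pairing with some $y\in\hat H$. Since $Ay-y\in H$, the isometry $\bar A$ acts trivially on $\bar H^*/\bar H$.

Conversely, let $\gamma\in\widetilde O(\bar H)$, and identify $\bar H$ with a complement of $R$ in $H$. Extend $\gamma$ to $\hat H\otimes\mathbb Q$ by the identity on $\bar H^\perp$. Orthogonal projection maps $\hat H$ into $\bar H^*$, and $(\gamma-1)\bar H^*\subset\bar H$. So the extension is integral. It fixes $H'$, and hence lies in $U$.

Thus $|I(M,\ell)|=|\mathrm{or}(\widetilde O(\bar H))|$. Since $|P_{2n}|=4\varepsilon_n$, part (i) follows.

### 6.4 Odd $n\ge5$

Here $P_{2n}\cong\mathbb Z/4$. Let $U_\ell\subset U$ be the stabiliser of $q_\ell$. By Lemma 6.1, it is the image of the group of mapping classes that preserve $\ell$ modulo $P_{2n}$.

Suppose that $q\ne0$. Choose a primitive $v\in H$ with $q_\ell(v)=1$. Then $t_v\in U_\ell$, and a mapping class realising it has $\psi=\pm i$ by (4). So $I(M,\ell)=P_{2n}$ for every $\ell$. With Lemma 6.2, this gives the first column of the table.

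From now on let $q=0$. By Lemma 6.2 we may take $\ell=\ell_0$.

**Coordinates.** The form $q_\ell$ vanishes on the span of the $b_k$, since these spheres bound framed discs in $M\times I$. Let $e_k$ be the basis of $H$ with $\lambda(e_k,b_l)=\delta_{kl}$. Write $\lambda(e_k,e_l)=2\beta_{kl}$, where $\beta$ is an integral skew-symmetric matrix. After changing the two dual bases, we may assume that $\beta$ is in skew normal form.

Put $a_l=e_l-\sum_k\beta_{kl}b_k$. The classes $a_l,b_l$ form a symplectic basis on which $q_\ell$ vanishes. In these coordinates
$$H=\{(u,\beta u)\},\qquad H'=\{(u,-\beta u)\}.$$
For $A\in U$, the map $A-1$ kills $H'$ and has image in $H$. Hence
$$A=\begin{pmatrix}1+V\beta&V\\ \beta V\beta&1+\beta V\end{pmatrix}\tag{9}$$
for an integral matrix $V$. If $A\in U_\ell$, then $V^T(1+\beta V)$ is symmetric with even diagonal. Therefore
$$V-V^T=2V^T\beta V,\qquad V_{kk}\equiv0\pmod2.\tag{10}$$

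**The theta character.** The stabiliser of $q_\ell$ in $Sp_{2g}(\mathbb Z)$ is the classical theta group. The Riemann theta constant $\theta$ defines a character $\vartheta$ of this group, with values in $\mu_4$, by
$$\theta(A\cdot z)^2=\vartheta(A)\det(A_{21}z+A_{22})\,\theta(z)^2 .$$
We use the following standard facts [Ig].

1. The character $\vartheta$ is multiplicative under orthogonal sums. It equals $\pm i$ on $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in SL_2(\mathbb Z)$.
2. If $A_{21}=0$ and $\det A_{22}=1$, then $\vartheta(A)=1$.
3. If $A\equiv1\pmod2$, then $\vartheta(A)=(-1)^{\operatorname{tr}(A_{22}-1)/2}$. In particular, $\vartheta(A)$ always depends only on $A$ modulo $4$.

The manifold $W_{g,1}$ is obtained from $M$ by attaching $n$-handles, so $\ell$ extends to a framing of it inducing $\hat\ell$. Adding standardly framed summands makes the genus large and changes neither $x$ nor $\vartheta$. In large genus, the surjective character $\vartheta$ identifies $G^{\rm ab}\cong\mathbb Z/4$ with $\mu_4$. So the result quoted in §5.3 gives
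$$|I(M,\ell)|=|\vartheta(U_\ell)|.$$

It also follows that $\vartheta^2$ is the unique character of order two in large genus. This is the Dickson character, so
$$\vartheta(A)^2=(-1)^{\operatorname{rank}_{\mathbb F_2}(A-1)}.$$
By (9), the exponent is the rank of $V$ modulo $2$. By (10), $V$ is alternating modulo $2$, so this rank is even. Thus $\vartheta(U_\ell)\subset\{\pm1\}$.

**The case $\lambda\equiv0\pmod4$.** Here $\beta$ is even, so (10) gives $V\equiv V^T\pmod4$. Choose a symmetric matrix $S\equiv V\pmod2$. It has even diagonal. The matrix $\left(\begin{smallmatrix}1&-S\\0&1\end{smallmatrix}\right)A$ is congruent to $1$ modulo $2$ and has lower right block $1+\beta V$. Moreover,
$$\operatorname{tr}(\beta V)=\sum_{k<l}\beta_{kl}(V_{lk}-V_{kl})\equiv0\pmod4 .$$
Facts 2 and 3 give $\vartheta(A)=1$. So $I(M,\ell)=0$ and $\nu(M)=4$.

**The case $\lambda\not\equiv0\pmod4$.** Now $\beta$ has a diagonal block $\beta_1=pJ$ with $p$ odd, say on $\langle e_1,e_2\rangle$. Choose $\gamma\in SL_2(\mathbb Z)$ with $\gamma\equiv1\pmod p$ and $\gamma\equiv-1\pmod8$. Put $V=\frac12(\gamma-1)\beta_1^{-1}$ on this block, and $V=0$ elsewhere. This matrix is integral.

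The matrix $A$ in (9) acts by $\gamma$ on $\langle e_1,e_2\rangle$ and by the identity on the orthogonal complement. So $A\in U$.

Choose $\beta_0=\pm J$ congruent to $\beta_1$ modulo $4$. Since $V\beta_1\equiv-1\pmod4$, the nontrivial $4\times4$ block of $A$ is congruent modulo $4$ to
$$\begin{pmatrix}0&\beta_0\\-\beta_0&0\end{pmatrix}=\begin{pmatrix}\beta_0&0\\0&\beta_0\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
This matrix lies in the theta group. By facts 1 and 2, its character is $(\pm i)^2=-1$. Hence $A\in U_\ell$, and $\vartheta(A)=-1$ by fact 3. So $|I(M,\ell)|=2$ and $\nu(M)=2$.

This completes the proof of Theorem A. ∎

## 7. Applications

**Corollary 7.1.** *For $n\ge4$ even, the $E_8$-plumbing has $\nu=2\varepsilon_n$, and a parallelisable handlebody with the Leech lattice as intersection form has $\nu=4\varepsilon_n$. For $n\ge5$ odd and $n\ne7$, the Milnor fibre of every isolated hypersurface singularity in $\mathbb C^{n+1}$ has $\nu=1$.*

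*Proof.* For a positive definite unimodular lattice, $\widetilde O=O$ and $\mathrm{or}=(\det,1)$. The lattice $E_8$ has reflections, whereas the isometry group of the Leech lattice is perfect.

In a Milnor fibre, a vanishing cycle has normal bundle $TS^n$. For $n$ odd and $n\ne3,7$, it therefore has $q=1$. Apply Theorem A. ∎

Write $X^\circ$ for $X$ minus an open disc.

**Corollary 7.2.** *For a closed simply connected spin $4$-manifold $X$,*
$$\nu(X^\circ)=4/|\mathrm{or}(\mathrm{Diff}^+X)|.$$
*For the elliptic surfaces $E(2k)$, including $K3=E(2)$, this number is $2$. For $k\ge2$, it is $1$ for the homeomorphic manifold $kK3\,\#\,(k-1)(S^2\times S^2)$. Thus $\nu$ is not a homeomorphism invariant.*

*Proof.* Since $\pi_2SO(4)=0$, the group $P_4=K_4$ acts transitively on $\mathrm{Fr}(X^\circ)$. Every diffeomorphism of $X$ is isotopic to one fixing a disc. The formula now follows from (1) and Theorem B, applied to the double.

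The surface $E(2k)$ contains a sphere of square $-2$, whose reflection has $\mathrm{or}=(1,-1)$. The Seiberg–Witten invariant of its spin structure is $\pm\binom{2k-2}{k-1}\ne0$ [GS]. This invariant changes sign with the homology orientation, so every diffeomorphism has $\mathrm{or}_+=1$.

If there is an $S^2\times S^2$ summand, the diffeomorphisms used in Proposition 3.1 make $\mathrm{or}$ surjective. ∎

This is closely related to Donaldson's observation that homology orientations distinguish homotopy classes of almost complex structures on $K3$ [Do].

**Corollary 7.3.** *Let $M=(\#^g(S^n\times S^{n+1}))^\circ$, with $g\ge1$, $n\ge3$ and $n\ne6$. Then $\mathrm{Fr}(M)/\Gamma(M)$ is a torsor under $P_{2n+1}/K_{2n+1}$. This group is $\mathbb Z$ for $n$ odd, $\mathbb Z/2$ for $n\equiv0\pmod4$, and trivial for $n\equiv2\pmod4$.*

*Proof.* Modulo $P_{2n+1}$, a framing is determined by its stable class over the $2g$ standard spheres.

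On a summand $S^p\times S^{p'}$, consider the twist $(u,w)\mapsto(u,\gamma(u)w)$ with $\gamma\in\pi_pSO(p'+1)$. It changes the standard stable framing by $\gamma$ on $S^p$ and leaves it unchanged on $S^{p'}$. The map $\pi_pSO(p'+1)\to\pi_pSO$ is onto for both $p=n$ and $p=n+1$, because $n+1\ne3,7$. The twists with $p=n$ are homotopic to the identity on both spheres. So pulling back first by twists with $p=n+1$, and then by twists with $p=n$, produces every stable class. Hence $\Gamma(M)$ is transitive on $\mathrm{Fr}(M)/P_{2n+1}$.

By Theorem B, $I(M,\ell)\subset K_{2n+1}$, which is zero for $n$ odd. For $n$ even, the product of two reflections on one summand preserves the standard stable class and has $\delta=-1$. So $I(M,\ell)=K_{2n+1}$ in both cases. The quotient is read off from [Ke]. ∎
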